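\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{nim}[thm]{}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\begin{frontmatter}

\title{Defect groups and fusions of graded equivalent block extensions}
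\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a group graded Morita equivalence between block extensions $kGb$ and $kG'b'$ preserves defect groups as soon as its identity component is basic. In odd characteristic it also preserves fusion systems. The equivalence between the extensions may have arbitrary vertices and sources. The same holds for graded Rickard equivalences with splendid identity component, and the statement on fusion systems is false in characteristic $2$. For extensions of nilpotent blocks with abelian defect groups, no hypothesis on the identity component is needed.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec1}

A central question in block theory is how much of the local structure of a block can be read from its module category. Puig \cite{PuLo} proved that defect groups and fusion systems are preserved by \emph{basic} Morita equivalences, that is, by bimodules with an endopermutation source. Some hypothesis is needed: over a field, a Morita equivalence need not preserve the defect group \cite{GMR} or the fusion system \cite{NS}. Over a $p$-adic ring, the group algebra of a $p$-group determines the group \cite{RS,We}, but to our knowledge the corresponding question for defect groups of arbitrary blocks is open.

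Many equivalences are obtained by Clifford theory. One starts from a well understood equivalence between blocks of normal subgroups, and extends it by comparing crossed products, as in \cite{Ku} and \cite{Ma}. Cocone\c t and Marcus \cite{CM} introduced group graded basic Morita equivalences for this situation. Cocone\c t, Marcus and Todea \cite{CMT} showed that these preserve fusions and Clifford extensions, generalizing a theorem of Puig and Zhou \cite{PuZh}. Their hypothesis is that the \emph{extended} bimodule is basic. When $p$ divides the index of the normal subgroup, a comparison of crossed products gives no such information, and the hypothesis may fail. The purpose of this paper is to remove it.

We fix the following setting. The field $k$ is algebraically closed of characteristic $p>0$. Equivalences over a complete discrete valuation ring with residue field $k$ are covered by reduction to $k$. Let $H\trianglelefteq G$ and $H'\trianglelefteq G'$ be finite groups with $G/H=\bar G=G'/H'$, and let $b$ and $b'$ be invariant blocks of $kH$ and $kH'$. The block extensions $A=kGb$ and $A'=kG'b'$ are $\bar G$-graded algebras, with identity components $B=kHb$ and $B'=kH'b'$. Put
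\[K=\{(g,g')\in G\times G'\mid \bar g=\bar g'\}.\]

\begin{defn}\label{d:main}
A \emph{$\bar G$-graded Morita equivalence} between $A$ and $A'$ is given by a $kK$-module $X$ whose restriction to $H\times H'$ induces a Morita equivalence between $B$ and $B'$. More generally, let $X$ be a bounded complex of $kK$-modules. We say that $X$ is a \emph{$\bar G$-graded equivalence with basic identity component} if its restriction to $H\times H'$ is

a) a bimodule with an endopermutation source inducing a Morita equivalence between $B$ and $B'$, or

b) a splendid Rickard complex for $B$ and $B'$.
\end{defn}

In either case $\tilde X=\Ind_K^{G\times G'}X$ induces a Morita or derived equivalence between $A$ and $A'$ (see \cite{Ma}). Hence it induces a bijection $c\mapsto c'$ from the blocks of $G$ covering $b$ to the blocks of $G'$ covering $b'$.

Let $P$ be a defect group of $b$ in $G$, so that $D=P\cap H$ is a defect group of $b$ in $H$. Let $\E$ be the fusion system of $b$ on $D$, and let $\F$ be the fusion system of $(G,H,b)$ on $P$. The definitions are recalled in \ref{n:pairs}, and primes always denote the corresponding objects for $G'$. Our main result is the following.

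\begin{thm}\label{t:main}
Assume that there is a $\bar G$-graded equivalence between $A$ and $A'$ with basic identity component.

{\rm 1)} There is an isomorphism $\theta:P\to P'$ compatible with the maps to $\bar G$.

{\rm 2)} Corresponding blocks $c$ and $c'$ have isomorphic defect groups, and their Harris--Kn\"orr correspondents in $N_G(D)$ and $N_{G'}(D')$ are basic Morita equivalent.

{\rm 3)} If $p$ is odd, or if $\E$ is constrained, then $\theta$ can be chosen to be an isomorphism $\F\to\F'$ preserving $\bar G$-fusions. Moreover, corresponding blocks $c$ and $c'$ have isomorphic fusion systems.
\end{thm}

Thus, once the source algebra of $b$ is fixed, the defect groups of the blocks covering $b$ depend only on the crossed product, and for odd $p$ so do their fusion systems. In particular, one cannot obtain equivalent blocks with different defect groups by extending a basic equivalence. The theorem does not assert that $\tilde X$ is basic. Example \ref{e:two} shows that it need not be, and that 3) fails for $p=2$ in general.

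In one situation we can drop all assumptions on sources.

\begin{thm}\label{t:abelian}
Assume that $b$ and $b'$ are nilpotent blocks with abelian defect groups. If $A$ and $A'$ are $\bar G$-graded Morita equivalent, then they are $\bar G$-graded basic Morita equivalent. In particular, if $H$ and $H'$ are abelian $p$-groups and $kG\simeq kG'$ as $\bar G$-graded algebras, then $G\simeq G'$.
\end{thm}

For $\bar G=1$ the last assertion is Deskins' theorem \cite{De}, and by \cite{GMR} the word ``abelian'' cannot be omitted. Neither theorem settles the question for ungraded equivalences over $p$-adic rings.

The main tool is a splitting criterion, Theorem \ref{t:split}: a finite group splits over an abelian normal $p$-subgroup $Z$ if it has a module which is free over $kZ$ of rank prime to $p$. It replaces Weiss' theorem \cite{We}, which is not available over $k$.

Section \ref{sec2} collects the background on block extensions, and Section \ref{sec3} contains the splitting criterion. In Section \ref{sec4} we apply it to a local bimodule and compare defect groups and Clifford extensions. Section \ref{sec5} proves a uniqueness statement for extensions of fusion systems. Theorem \ref{t:main} is proved in Section \ref{sec6}, and Theorem \ref{t:abelian} in Section \ref{sec7}. Our general references are \cite{AKO} and \cite{Li}.

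\section{Preliminaries}\label{sec2}

\begin{nim}\label{n:pairs}
A \emph{$(G,H,b)$-Brauer pair} consists of a $p$-subgroup $R$ of $G$ and a block $e_R$ of $kC_H(R)$ with $\Br_R(b)e_R\ne0$. The maximal pairs are conjugate, and we fix one of them, $(P,e_P)$. Then $PH/H$ is a Sylow $p$-subgroup of $\bar G$, and $D=P\cap H$ is a defect group of $b$ \cite[5.3]{KuPu}. Each $R\le P$ has a unique block $e_R$ with $(R,e_R)\le(P,e_P)$.

If $g\in G$ satisfies ${}^g(R,e_R)\le(P,e_P)$, we call the pair $(c_g|_R,\bar g)$ a \emph{$\bar G$-fusion}. This is the Brauer pair version of the notion in \cite{CMT}. The maps $c_g|_R$ form a saturated fusion system $\F$ on $P$ \cite[Section 3]{KS}. Those with $R\le D$ and $g\in H$ form the fusion system $\E$ of $b$.

We write
\[Z=Z(D),\quad C=C_H(D),\quad e=e_D,\quad N=N_G(D,e),\]
\[E=N/C,\qquad \Gamma=N/DC.\]
We regard $E$ as a subgroup of $\Aut(D)\times\bar G$. It maps onto $\bar G$ with kernel $\Aut_\E(D)$. The map $P\to\Gamma$ has kernel $D$, and its image is a Sylow $p$-subgroup. The algebra $kCe$ is a matrix algebra over $kZ$, and we denote its simple module by $U$.
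\end{nim}

\begin{nim}\label{n:omega}
The $\bar G$-fusions can be encoded in the fusion system of a block. Let $\Omega=\mathbb F_p\bar G$ be the regular module. The centralizer of $\Omega$ in $\Omega\rtimes G$ is $\Omega\times H$. Hence $b$ is a block of $\Omega\rtimes G$, with maximal Brauer pair $(\Omega\rtimes P,e_P)$. Let $\hat\F$ be its fusion system. Then $\Omega$ is normal in $\hat\F$, and
\[\hat\F/\Omega=\F,\qquad C_{\hat\F}(\Omega)=\F_\Omega(\Omega)\times\E,\qquad \Aut_{\hat\F}(\Omega\times D)=E.\]
A morphism of $\hat\F$ defined on $\Omega\rtimes R$ is induced by an element $\omega g$, where $\omega\in\Omega$ and ${}^g(R,e_R)\le(P,e_P)$. Its restriction to $\Omega$ determines $\bar g$.
\end{nim}

\begin{nim}\label{n:KP}
The block $e$ of the normal subgroup $DC$ of $N$ is nilpotent, with defect group $D$. We use the theorem of K\"ulshammer and Puig \cite[1.8, 1.12, 1.20]{KuPu} in the following form.

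There is an extension $L$ of $\Gamma$ by $D$, with the given outer action, which contains $P$ as a Sylow $p$-subgroup and induces on $P$ the same fusions, with the same images in $\Gamma$, as $N$ does. Let $\alpha\in H^2(\Gamma,k^\times)$ be the class of the Clifford extension of $U$. Then $kNe$ is $\Gamma$-graded basic Morita equivalent to the twisted group algebra $k_\alpha L$. Modulo the ideals generated by $J(kD)$, this is the usual equivalence of Clifford theory with $k_\alpha\Gamma$.

In particular, $\Omega\rtimes L$ is a model for the constrained fusion system $N_{\hat\F}(\Omega\times D)$.
\end{nim}

\begin{nim}\label{n:blocks}
Let $c$ be a block of $G$ covering $b$. By \cite[Theorem 3.5]{KS} and its proof, there is a maximal $c$-Brauer pair $(P_c,\varepsilon)$ with $D\le P_c\le P$ such that, for each $R\le P_c$, the block $\varepsilon_R$ of $C_G(R)$ below $\varepsilon$ covers $e_R$. We call such a pair \emph{adapted}. The fusion system $\F_c$ which it defines is a subsystem of $\F$.

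By the Harris--Kn\"orr and Fong--Reynolds correspondences (see \cite{HK} and \cite[Section 6.8]{Li}), the map $c\mapsto\Br_D(c)e$ is a bijection onto the blocks of $kNe$, and it preserves defect groups. Let $c_L$ be the block of $k_\alpha L$ corresponding to $\Br_D(c)e$. Since the equivalence of \ref{n:KP} is basic, adapted maximal $c$-Brauer pairs correspond to those maximal $c_L$-Brauer pairs whose $p$-group lies in $P$. Under this correspondence, $N_{\F_c}(D)$ is the fusion system of $c_L$.
\end{nim}

\begin{nim}\label{n:mult}
Let $V$ be an indecomposable endopermutation $kD$-module with vertex $D$. For a $kD$-module $Y$, let $\m(Y)$ be the quotient of $\Hom_{kD}(V,Y)$ by the subspace of maps which are not split injective. This is an additive functor. For $V=k$ and a permutation module $Y$, it is the Brauer construction.

Suppose that $Y$ is a module for a finite group which normalizes $D$ and stabilizes the isomorphism class of $V$. This group acts projectively on $\m(Y)$. By Puig's theorem \cite{PuD}, the homomorphism $\Aut_{kD}(V)\to k^\times$ extends to the normalizer of the image of $D$ in $\mathrm{GL}(V)$. We fix such an extension, and use it to make the action on $\m(Y)$ linear. Then $D$ acts trivially on $\m(Y)$, and the centralizer of $D$ acts in the natural way.
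\end{nim}

\section{A splitting criterion}\label{sec3}

In this section $Z$ is any finite abelian $p$-group, and $\W$ is the ring of Witt vectors of $k$. It is classical that $Z$ is a direct factor of $(kZ)^\times$; see \cite{Sa} for the prime field. We need a complement which is invariant under all automorphisms of $Z$, and we obtain it from the constant term of the logarithmic derivative.

\begin{prop}\label{p:retract}
There is an $\Aut(Z)$-equivariant homomorphism
\[\rho:(kZ)^\times\to\W\otimes_{\mathbb Z}Z\]
such that $\rho(z)=1\otimes z$ for $z\in Z$. Consequently, there is an $\Aut(Z)$-equivariant retraction $r:(kZ)^\times\to Z$.
\end{prop}

\begin{proof}
Consider the $\W$-linear maps
\[d:\W Z\to\W Z\otimes_{\mathbb Z}Z,\quad d(z)=z\otimes z,\qquad\qquad \kappa:\W Z\otimes_{\mathbb Z}Z\to\W\otimes_{\mathbb Z}Z,\]
where $\kappa$ takes the coefficient of $1\in Z$ in the first factor. Then $d$ is a derivation, and $\kappa d=0$ because $d(1)=0$. The map $u\mapsto\kappa(u^{-1}du)$ is an equivariant homomorphism on $(\W Z)^\times$, and it sends $z$ to $1\otimes z$.

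The kernel of the surjection $(\W Z)^\times\to(kZ)^\times$ consists of the elements $u=1+px$. For these we have
\[u^{-1}du=\sum_{i\ge1}(-1)^{i-1}p^ix^{i-1}dx=\sum_{i\ge1}(-1)^{i-1}\frac{p^i}{i}\,d(x^i).\]
Here $p^i/i\in\mathbb Z_p$, and the sums are finite because $Z$ is finite. Thus $\kappa(u^{-1}du)=0$, and our homomorphism induces $\rho$. To obtain $r$, compose $\rho$ with the map induced by a $\mathbb Z_p$-linear retraction $\W\to\mathbb Z_p$.
\end{proof}

\begin{thm}\label{t:split}
Let $Z$ be an abelian normal $p$-subgroup of a finite group $Y$. Suppose that some $kY$-module is free over $kZ$, of finite rank prime to $p$. Then $Z$ has a complement in $Y$.
\end{thm}

\begin{proof}
Let $M$ be such a module, and let $n$ be its rank. The group $Y$ acts $kZ$-semilinearly on $M$, and hence on the exterior power $\bigwedge^n_{kZ}M$. This is a free $kZ$-module of rank one; let $m$ be a generator. Writing $ym=\delta(y)m$, we get a map $\delta:Y\to(kZ)^\times$ with
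\[\delta(xy)=\delta(x)\cdot{}^x\delta(y),\qquad \delta(z)=z^n\quad(z\in Z).\]
By Proposition \ref{p:retract}, $r\delta:Y\to Z$ is again a crossed homomorphism, and it is bijective on $Z$. The subgroup $\{y\in Y\mid r\delta(y)=1\}$ is therefore a complement.
\end{proof}

The next lemma is only used in Section \ref{sec7}. It is a form of the invariance of logarithmic differentials under the Cartier operator.

\begin{lem}\label{l:cartier}
Suppose that $Z^{p^j}=1$, where $j\ge1$. Let $\chi:Z\to\mathbb F_p$ be a homomorphism which vanishes on all elements of order dividing $p^{j-1}$. If $u=\sum_zu_zz\in1+J(kZ)$, then
\[\chi(\rho(u))=\Big(\sum_{z\in Z}u_z\chi(z)\Big)^{p^j},\]
where $\chi$ is extended to a $\W$-linear map $\W\otimes Z\to k$.
\end{lem}

\begin{proof}
Let $\partial$ be the derivation $z\mapsto\chi(z)z$ of $kZ$, and write $v=u^{-1}\partial(u)=\sum_zv_zz$. Then $\chi(\rho(u))=v_1$ and $\sum_zv_z=\sum_zu_z\chi(z)$.

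We have $\partial^p=\partial$, and the operator $\partial+v$ is conjugate to $\partial$ by multiplication with $u$. Jacobson's formula $(\partial+v)^p=\partial^p+v^p+\partial^{p-1}(v)$ now gives $v^p=v-\partial^{p-1}(v)$. Comparing coefficients, we find
\[v_z=\sum_{y^p=z}v_y^p\qquad\text{whenever }\chi(z)=0.\]
Starting from $z=1$, we may apply this $j$ times, and we obtain $v_1=\sum_{y\in Z}v_y^{p^j}$.
\end{proof}

\section{Defect groups and local Clifford extensions}\label{sec4}

Throughout this section, $X$ is a $\bar G$-graded equivalence with basic identity component.

\begin{nim}\label{n:local}
We recall the local theory of the restriction of $X$ to $H\times H'$. It is due to Puig \cite{PuLo}; see \cite[Theorem 9.11.2]{Li} for case a) of Definition \ref{d:main}, and \cite{BP} for case b).

We can choose the maximal Brauer pairs $(D,e)$ of $b$ and $(D',e')$ of $b'$, identify $D$ with $D'$, and choose an indecomposable endopermutation $k\Delta D$-module $V$ with vertex $\Delta D$, so that the following hold. In case a), $V$ is a source, and in case b), $V=k$. The functor $\m$ is taken with respect to $V$.

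(i) We have $\E=\E'$, and $V$ is stable under $\Aut_\E(D)$.

(ii) The complex $e\,\m(X)\,e'$ has homology in a single degree. This homology $M$ induces a Morita equivalence between $kCe$ and $kC'e'$.

(iii) Every $K$-conjugate of the triple $(\Delta D,V,e\otimes e')$ is an $(H\times H')$-conjugate of it.

Statement (iii) holds because $K$ stabilizes the isomorphism class of the restriction of $X$, and this class determines the triple up to conjugacy. In case a) this follows from the uniqueness of vertices and sources, and the indecomposability of the multiplicity module. In case b) it is the conjugacy of the maximal Brauer pairs of a $p$-permutation equivalence \cite{BP}.
\end{nim}

\begin{lem}\label{l:local}
We have $E=E'$ in $\Aut(D)\times\bar G$, and hence $\Gamma=\Gamma'$. The bimodule $M$ extends to a module for the fibre product $N\times_EN'$ on which $\Delta D$ acts trivially. The resulting $E$-graded Morita equivalence between $kNe$ and $kN'e'$ sends the block $\Br_D(c)e$ to $\Br_D(c')e'$.
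\end{lem}

\begin{proof}
Let $\ddot N$ be the stabilizer of $(\Delta D,e\otimes e')$ in $K$. It consists of the pairs in $N\times N'$ whose entries have the same image in $\Aut(D)\times\bar G$. By (iii), the stabilizer of $V$ in $\ddot N$ maps onto $\bar G$. So $E\cap E'$ maps onto $\bar G$, and by (i) it contains $\Aut_\E(D)$. This gives $E=E'$ and $\ddot N=N\times_EN'$. Using (i) again, all of $\ddot N$ stabilizes $V$. By \ref{n:mult}, $\ddot N$ acts on $M$ with $\Delta D$ acting trivially. By (ii) and \cite{Ma}, $\tilde M=\Ind_{\ddot N}^{N\times N'}M$ induces an $E$-graded Morita equivalence.

Left multiplication by $c$ and right multiplication by $c'$ agree on $\tilde X$ in case a). In case b) they are homotopic over $k(H\times H')$, since $X$ is a Rickard complex for $B$ and $B'$. On $\m(\tilde X)$ they act as $\Br_D(c)$ and $\Br_D(c')$, because traces from proper subgroups of $\Delta D$ act as zero. Hence $\Br_D(c)m=m\Br_D(c')$ in the homology of $\m(\tilde X)$, for all $m\in M$.

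Both sides of this equation lie in the sum of the translates $gM$, with $g\in C_N(D)/C$. These translates have distinct degrees in $\bar G$, so their sum is direct and is identified with the corresponding part of $\tilde M$. Thus the equation holds in $\tilde M$, which is generated by $M$.
\end{proof}

After conjugating $(P',e'_{P'})$ by an element of $N'$, we assume from now on that $P$ and $P'$ have the same image in $\Gamma$. They then have the same image in $E$.

\begin{lem}\label{l:idem}
There is an idempotent $j\in(kCe)^P$ such that $p$ does not divide $\dim jU$.
\end{lem}

\begin{proof}
Let $\Od$ be a sufficiently large complete discrete valuation ring of characteristic zero with residue field $k$, and lift $e$ to $\Od C$. Then $e$ is a block of $CP$. We have $\Br_P(e)\ne0$, and $P\cap C=Z$ is the defect group of $e$ in $C$. So $P$ is a defect group of $e$ in $CP$, and $e=\Tr_P^{CP}(a)$ for some $a$. Taking the component of $a$ in $\Od C$, we may assume that $a\in(\Od Ce)^P$.

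The canonical character $\psi$ of $e$ lifts $U$, is $P$-stable, and satisfies $\psi(1)_p=|C:Z|_p=|CP:P|_p$. Since $\psi(1)=|CP:P|\,\psi(a)$, the element $\psi(a)$ is a unit. So some element of $(kCe)^P$ has nonzero trace on $U$. Therefore some simple $(kCe)^P$-module has multiplicity prime to $p$ in $U$. This multiplicity equals $\dim jU$ for a corresponding primitive idempotent $j$.
\end{proof}

\begin{prop}\label{p:defect}
There is an isomorphism $\theta_0:P\to P'$ which is the identity on $D$ and is compatible with the maps to $E$.
\end{prop}

\begin{proof}
Let $\ddot P=P\times_EP'$. Its projections onto $P$ and $P'$ are surjective, with kernels $1\times Z$ and $Z\times1$. The subgroup $\Delta D$ is normal in $\ddot P$. The image of $Z\times1$ in $Y=\ddot P/\Delta D$ is a normal subgroup isomorphic to $Z$, with quotient $P/D$, and it is also the image of $1\times Z$.

Choose $j$ and $j'$ as in Lemma \ref{l:idem}, for $G$ and $G'$. By Lemma \ref{l:local}, $jMj'$ is a $kY$-module. Since $M$ is a Morita bimodule between matrix algebras over $kZ$, the module $jMj'$ is free over $kZ$ of rank $(\dim jU)(\dim j'U')$. This rank is prime to $p$.

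By Theorem \ref{t:split}, $Z$ has a complement in $Y$. Its preimage in $\ddot P$ has order $|P|$, contains $\Delta D$, and meets $Z\times1$ and $1\times Z$ trivially. It is the graph of the required isomorphism.
\end{proof}

\begin{cor}\label{c:clifford}
There is an isomorphism $\lambda:L\to L'$ inducing the identity on $D$ and on $\Gamma$. Every such $\lambda$ lifts to an isomorphism of twisted group algebras
\[\hat\lambda:k_\alpha L\to k_{\alpha'}L'\]
which sends $c_L$ to $c'_{L'}$ for every block $c$ of $A$.
\end{cor}

\begin{proof}
Both $L$ and $L'$ are extensions of $\Gamma$ by $D$ with the same outer action, so they differ by a class in $H^2(\Gamma,Z)$. By Proposition \ref{p:defect}, this class restricts to zero on the Sylow $p$-subgroup $P/D$. Hence it is zero, and $\lambda$ exists.

The quotient $M/J(kZ)M\simeq U\otimes U'^*$ is a module for $N\times_EN'$ on which $\Delta D$ and $Z\times1$ act trivially. It therefore extends to $N\times_\Gamma N'$, with $D\times D$ acting trivially. This gives a $\Gamma$-graded Morita equivalence between the quotients of $kNe$ and $kN'e'$ by the ideals generated by $J(kD)$. Equivalently, it gives a $\Gamma$-graded isomorphism $\iota:k_\alpha\Gamma\to k_{\alpha'}\Gamma$. By Lemma \ref{l:local} and \ref{n:KP}, $\iota$ sends the image of $c_L$ to the image of $c'_{L'}$.

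The cocycles on $L$ and $L'$ are inflated from $\Gamma$, so $\lambda$ and $\iota$ together define $\hat\lambda$. The kernel of $k_{\alpha'}L'\to k_{\alpha'}\Gamma$ is nilpotent, so a central idempotent is determined by its image. Thus $\hat\lambda(c_L)=c'_{L'}$.
\end{proof}

\section{Extensions of fusion systems}\label{sec5}

Here we show that, for odd $p$, the information obtained at $D$ determines all fusions. The argument uses linking systems in the manner of \cite{AOV} and \cite{BMOR}. The notation in this section is independent of the preceding ones.

\begin{nim}\label{n:linking}
Let $\E$ be a saturated fusion system on $T$. It has a centric linking system $\Lk_0$, which is unique up to an isomorphism compatible with its structural functors \cite{Ch,Ol2,GL}. We view $T$ as a subgroup of $L_0=\Aut_{\Lk_0}(T)$. By an automorphism of $\Lk_0$ we mean an isotypical one which preserves inclusions. Each element of $L_0$ acts on $\Lk_0$ by conjugation with its restrictions. We need two facts.

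(i) Conjugation by $z\in Z(T)$ is trivial on $\Lk_0$ if and only if $z\in Z(\E)$ \cite[Lemma 1.14]{AOV}.

(ii) If $p$ is odd or $\E$ is constrained, then an automorphism of $\Lk_0$ which is the identity on $T$ is conjugation by an element of $Z(T)$.

Statement (ii) is the vanishing of $\varprojlim^1$ of the centre functor (see \cite[Section III.5]{AKO}). It is proved in \cite{Ol2,GL} for odd $p$, and in \cite[Section 4]{BCGLO} for constrained systems.
\end{nim}

The following lemma is an equivariant form of a known decomposition; compare \cite{GGLN}.

\begin{lem}\label{l:centre}
If $p$ is odd or $\E$ is constrained, there is a retraction $Z(T)\to Z(\E)$ which commutes with all automorphisms of $T$ preserving $\E$.
\end{lem}

\begin{proof}
Let $Q$ be the Thompson subgroup $J(T)$ if $p$ is odd, and let $Q=O_p(\E)$ otherwise. Then $Q$ is centric and invariant under the automorphisms in question. We have $Z(\E)=Z(N_\E(Q))$; for odd $p$, this is Glauberman's theorem for fusion systems \cite[Theorem 4.1]{DGMP}.

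Thus $Z(\E)$ is the group of fixed points of $\Out_\E(Q)$ on $Z(Q)$, while $Z(T)$ is the group of fixed points of its Sylow $p$-subgroup $T/Q$. The relative trace, divided by the index $|\Out_\E(Q):T/Q|$, is the required map.
\end{proof}

\begin{prop}\label{p:unique}
Let $\F$ and $\F'$ be saturated fusion systems on $S$ and $S'$, with a common abelian normal subgroup $\Omega$. Assume that

{\rm a)} $C_\F(\Omega)=C_{\F'}(\Omega)=\E$, a fusion system on $T=C_S(\Omega)=C_{S'}(\Omega)$;

{\rm b)} $\Aut_\F(T)=\Aut_{\F'}(T)$;

{\rm c)} some isomorphism $S\to S'$ is the identity on $T$;

{\rm d)} $p$ is odd or $\E$ is constrained.

\noindent Then there is an isomorphism $\theta:S\to S'$ which is the identity on $T$ and carries $\F$ to $\F'$.
\end{prop}

\begin{proof}
Every $\E$-centric subgroup contains $\Omega$, and so is centric in $\F$ and in $\F'$. Let $\Lk$ and $\Lk'$ be the centric linking systems of $\F$ and $\F'$, with structural maps $\delta$ and $\delta'$. In each of them, the morphisms between $\E$-centric subgroups which act trivially on $\Omega$ form a centric linking system for $\E$. By uniqueness, we identify both of these subcategories with $\Lk_0$.

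Put $L=\Aut_\Lk(T)$ and $L'=\Aut_{\Lk'}(T)$. These groups contain $L_0$ as a normal subgroup, and have Sylow $p$-subgroups $S$ and $S'$. They are extensions of $\Out_\F(T)$ by $T$. By c), their difference in $H^2(\Out_\F(T),Z(T))$ vanishes on a Sylow $p$-subgroup. So there is an isomorphism $\lambda:L\to L'$ inducing the identity on $T$ and on $\Out_\F(T)$. Since $L_0/T$ is a $p'$-group, $\lambda$ acts on $L_0$ as conjugation by an element of $Z(T)$. We may therefore assume that $\lambda$ is the identity on $L_0$.

Let $\tau$ and $\tau'$ be the conjugation actions of $L$ and $L'$ on $\Lk_0$. For $x\in L$, the automorphism $\tau'(\lambda x)\tau(x)^{-1}$ is the identity on $L_0$. By \ref{n:linking}, it equals $\tau(z(x))$ for some $z(x)\in Z(L_0)$, which is unique modulo $Z(\E)$. Lemma \ref{l:centre} gives an $L$-stable complement to $Z(\E)$ in $Z(L_0)$, and we choose $z(x)$ in this complement. Uniqueness implies that
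\[z(xy)=z(x)\cdot{}^xz(y),\qquad z(x)=1\quad\text{for }x\in L_0.\]
Hence $x\mapsto z(x)^{-1}\lambda(x)$ is an isomorphism with the same properties as $\lambda$. After this replacement we have $\tau'\lambda=\tau$. The groups $S$ and $S'$ are the preimages of the same subgroup of $\Out_\F(T)$, so $\lambda$ restricts to an isomorphism $\theta:S\to S'$.

By the extension axiom, $L$ induces all of $\Aut_\F(\Omega)$. So a morphism of $\Lk$ between $\E$-centric subgroups has the form $\psi\circ x|_Q$, where $\psi\in\Lk_0$ and $x\in L$, and $x$ is determined modulo $L_0$. Define
\[\Lambda(\psi\circ x|_Q)=\psi\circ\lambda(x)|_Q.\]
This is well defined because $\lambda$ is the identity on $L_0$, and it respects composition because $\tau'\lambda=\tau$. Thus $\Lambda$ is an isomorphism between the full subcategories of $\Lk$ and $\Lk'$ on the $\E$-centric subgroups. It satisfies $\Lambda(\delta_Q(u))=\delta'_Q(\theta u)$ for $u\in N_S(Q)$.

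Now let $R$ be $\F$-centric and $\F$-radical, and let $\varphi\in\Aut_\F(R)$. Since $\E$ is normal in $\F$, the subgroup $Q=R\cap T$ is $\E$-centric \cite[Lemma 1.20]{AOV}. Lift $\varphi$ to $\Aut_\Lk(R)$, and let $\psi\in\Aut_\Lk(Q)$ be the restriction of the lift. Then $\psi$ conjugates $\delta_Q(u)$ to $\delta_Q(\varphi u)$ for $u\in R$. Therefore $\Lambda(\psi)$ conjugates $\delta'_Q(\theta u)$ to $\delta'_Q(\theta\varphi u)$. By \cite[Proposition 4]{Ol1}, $\Lambda(\psi)$ extends to an automorphism of $\theta(R)$ in $\Lk'$. As $\delta'_Q$ is injective, this automorphism induces $\theta\varphi\theta^{-1}$.

By Alperin's fusion theorem, $\theta$ carries $\F$ into $\F'$. The reverse inclusion follows by symmetry.
\end{proof}

\section{Graded equivalences and the invariance of fusions}\label{sec6}

We return to the notation of Sections \ref{sec2} and \ref{sec4}. For $R\le P$, let $\Aut^1(R)$ be the group of automorphisms of $R$ induced by $N_H(R,e_R)$. It is normal in $\Aut_\F(R)$, and it consists of those automorphisms $\varphi$ for which $(\varphi,1)$ is a $\bar G$-fusion. The following lemma will allow us to pass from $\F$ to the blocks of $G$.

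\begin{lem}\label{l:pelements}
Let $(P_c,\varepsilon)$ be an adapted maximal $c$-Brauer pair. If $R$ is $\F_c$-centric, then $O^{p'}(\Aut^1(R))\le\Aut_{\F_c}(R)$.
\end{lem}

\begin{proof}
It suffices to show that every $p$-element $h\in N_H(R,e_R)$ fixes $\varepsilon_R$. The block $\varepsilon_R$ has defect group $Z(R)$. So $e_R$ has the central defect group $Z(R)\cap H$, and has a unique simple module $U_R$.

Let $I$ be the stabilizer of $e_R$ in $C_G(R)$. The quotient of $kIe_R$ by the nilpotent ideal generated by $J(kC_H(R)e_R)$ is the tensor product of $\End_k(U_R)$ with its centralizer. This centralizer is a twisted group algebra of $I/C_H(R)$. Since $[h,I]\le C_H(R)$, the element $h$ acts on each of its one-dimensional homogeneous components by a scalar. These scalars are trivial, because $h$ is a $p$-element. On $\End_k(U_R)$ the action of $h$ is inner.

Hence $h$ fixes every block of $kIe_R$. By the Fong--Reynolds correspondence, it fixes every block of $C_G(R)$ covering $e_R$.
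\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
1) This is Proposition \ref{p:defect}.

2) By Corollary \ref{c:clifford}, the blocks $c_L$ and $c'_{L'}$ correspond under an isomorphism of twisted groups. Both assertions follow from \ref{n:KP} and \ref{n:blocks}.

3) We apply Proposition \ref{p:unique} to the systems $\hat\F$ and $\hat\F'$ of \ref{n:omega}, with $T=\Omega\times D$. Hypothesis a) holds because $\E=\E'$, and b) holds because $E=E'$. For c), extend $\theta_0$ by the identity of $\Omega$; this is possible because $\theta_0$ is compatible with the maps to $\bar G$.

We obtain an isomorphism $\hat\F\to\hat\F'$ which is the identity on $\Omega\times D$. Modulo $\Omega$, it gives an isomorphism $\theta:P\to P'$ which preserves $\bar G$-fusions and is compatible with the maps to $\bar G$. By uniqueness of models \cite[Theorem III.5.10]{AKO}, it also extends to an isomorphism $\Omega\rtimes L\to\Omega\rtimes L'$. So $\theta$ extends to an isomorphism $\lambda:L\to L'$ inducing the identity on $D$ and on $\Gamma$.

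Now choose an adapted maximal $c$-Brauer pair $(P_c,\varepsilon)$. Transport the corresponding $c_L$-Brauer pair by the isomorphism $\hat\lambda$ of Corollary \ref{c:clifford}. By \ref{n:blocks}, we obtain an adapted maximal $c'$-Brauer pair with $p$-group $\theta(P_c)$. Identify $P$ with $P'$ through $\theta$, and put $S=P_c$. Then $\F_1=\F_c$ and $\F_2=\F_{c'}$ are saturated subsystems of $\F$ on $S$, with
\[N_{\F_1}(D)=N_{\F_2}(D).\]
Moreover, the groups $\Aut^1(R)$ are the same for $G$ and for $G'$.

We show that $\F_1=\F_2$ by downward induction. Suppose that the two systems have the same morphisms on all subgroups of order greater than $m$. By symmetry and Alperin's fusion theorem, it is enough to prove $\Aut_{\F_1}(R)\le\Aut_{\F_2}(R)$ when $R$ has order $m$, and is centric and fully normalized in $\F_1$. If $D\le R$, this follows from the equality of the normalizers of $D$. Assume therefore that $D\not\le R$.

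First, $R$ is $\F_2$-centric. Otherwise, by Alperin's theorem, each $\F_2$-morphism on $R$ would be a composite of restrictions of morphisms on larger subgroups, and so would belong to $\F_1$. All $\F_2$-conjugates of $R$ would then contain their centralizers in $S$, a contradiction.

By Lemma \ref{l:pelements}, the group
\[Y=O^{p'}(\Aut^1(R))\Inn(R)\]
is a normal subgroup of both $\Aut_{\F_1}(R)$ and $\Aut_{\F_2}(R)$. Its Sylow $p$-subgroup $Y_0=Y\cap\Aut_S(R)$ contains the automorphisms induced by $N_D(R)$. Since $D\trianglelefteq S$ and $D\not\le R$, we have $N_D(R)\not\le R$. Hence the preimage of $Y_0$ in $N_S(R)$ is strictly larger than $R$.

By the Frattini argument, $\Aut_{\F_1}(R)$ is the product of $Y$ and the normalizer of $Y_0$. By the extension axiom, each element of this normalizer extends in $\F_1$ to the preimage of $Y_0$. It therefore lies in $\F_2$ by induction, which completes the proof.
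\end{proof}

The case of principal blocks can be stated purely in terms of groups.

\begin{cor}\label{c:principal}
Suppose that $b$ and $b'$ are principal blocks, and that $A$ and $A'$ are $\bar G$-graded equivalent with basic identity component. Then $G$ and $G'$ have isomorphic Sylow $p$-subgroups. If $p$ is odd, they have isomorphic $p$-fusion systems.
\end{cor}

\begin{proof}
By Brauer's third main theorem, $P$ is a Sylow $p$-subgroup of $G$ and $\F=\F_P(G)$. Now apply Theorem \ref{t:main}.
\end{proof}

\begin{exmp}\label{e:two}
Let $p=2$, let $H=H'=A_6$, and let $b=b'$ be the principal block. It is also the principal block idempotent of $kS_6$. Let $t\in kS_6$ be the sum of the $15$ transpositions. Then $tb$ has augmentation $1$ and lies in the local ring $Z(kS_6b)$, so $(tb)^{2^n}=b$ for some $n\ge1$. Let $\bar G=\langle x\rangle$ be cyclic of order $2^n$, and put
\[G=\{(s,x^i)\in S_6\times\bar G\mid\operatorname{sgn}(s)=(-1)^i\},\qquad G'=A_6\times\bar G.\]
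The element $tb\otimes x$ is a central unit of $A$, of degree $x$ and of order $2^n$. Hence
\[A\simeq B\otimes k\bar G=A'\]
by a graded isomorphism which is the identity on $B$.

The Sylow $2$-subgroups are isomorphic, in agreement with Theorem \ref{t:main}. However, the fusion systems of $A_6$ and $S_6$ have trivial centre. So $Z(\F)=\langle x^2\rangle$, whereas $Z(\F')=\langle x\rangle$. Thus $\F\not\simeq\F'$, and there is no basic Morita equivalence between $A$ and $A'$.
\end{exmp}

\section{Extensions of nilpotent blocks with abelian defect groups}\label{sec7}

We begin with an equivariant version of Deskins' theorem. The isomorphism in its hypothesis need not come from an isomorphism of groups.

\begin{prop}\label{p:deskins}
Let a finite group $\bar G$ act on finite abelian $p$-groups $D$ and $D'$. If there is a $\bar G$-equivariant algebra isomorphism $\phi:kD\to kD'$, then $D\simeq D'$ as $\bar G$-modules.
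\end{prop}

\begin{proof}
Put $D_j=\W\otimes D/D^{p^j}$, and define $D'_j$ similarly. We prove by induction on $j$ that $D_j\simeq D'_j$ as $\W\bar G$-modules. The case $j=0$ is trivial.

The algebra $k[D/D^{p^j}]$ is the quotient of $kD$ by the ideal generated by the $p^j$-th powers of the elements of the radical. So $\phi$ induces an equivariant isomorphism $\phi_j:k[D/D^{p^j}]\to k[D'/D'^{p^j}]$. Restricting $\rho\phi_j$ to $D/D^{p^j}$ and extending scalars, we get a $\W\bar G$-homomorphism $f_j:D_j\to D'_j$. In the same way, $\phi_j^{-1}$ gives $f'_j:D'_j\to D_j$.

Call $D_j/(pD_j+D_j[p^{j-1}])$ the \emph{top layer} of $D_j$, where $D_j[p^{j-1}]$ is the kernel of multiplication by $p^{j-1}$. Let $J$ be the radical of $k[D/D^{p^j}]$, and let $I$ be the ideal of elements $a$ with $a^{p^{j-1}}=0$. The map $z\mapsto z-1$ identifies the top layer with $J/(J^2+I)$. On the latter space $\phi_j$ induces an isomorphism. By Lemma \ref{l:cartier}, the matrix of $f_j$ on the top layers, in bases consisting of group elements, is obtained from the matrix of this isomorphism by raising all entries to the power $p^j$. So $f_j$ is bijective on the top layers, and so is $f'_j$.

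Fitting's lemma, applied to $f'_jf_j$ and $f_jf'_j$, gives decompositions
\[D_j=Y\oplus R,\qquad D'_j=Y'\oplus R',\]
where $f_j:Y\to Y'$ is an isomorphism and the two composites are nilpotent on $R$ and $R'$. The top layers of $R$ and $R'$ are then zero, so $p^{j-1}R=p^{j-1}R'=0$. Hence
\[D_{j-1}\simeq Y/p^{j-1}Y\oplus R,\qquad D'_{j-1}\simeq Y'/p^{j-1}Y'\oplus R'.\]
By induction and the Krull--Schmidt theorem, $R\simeq R'$. Thus $D_j\simeq D'_j$.

For large $j$ we obtain $\W\otimes D\simeq\W\otimes D'$. Invertibility of a homomorphism is a Zariski open condition on its reduction modulo $p$. So an isomorphism already exists over a finite unramified extension of $\mathbb Z_p$. Restricting scalars and using the Krull--Schmidt theorem, we get $D\simeq D'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:abelian}]
We apply \cite{KuPu} to the nilpotent blocks $b$ and $b'$ themselves. It shows that $A$ and $A'$ are $\bar G$-graded basic Morita equivalent to algebras $k_\alpha L$ and $k_{\alpha'}L'$. Here $L$ and $L'$ are extensions of $\bar G$ by $D$ and $D'$, with classes
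\[\xi\in H^2(\bar G,D),\qquad \xi'\in H^2(\bar G,D'),\]
and $\alpha,\alpha'\in H^2(\bar G,k^\times)$. If $H$ and $H'$ are abelian $p$-groups, we take $L=G$ and $L'=G'$. It suffices to show that $\alpha=\alpha'$, and that $L\simeq L'$ over $\bar G$.

An invertible $(kD,kD')$-bimodule is free of rank one on each side. The graded Morita equivalence therefore comes from a graded isomorphism $k_\alpha L\to k_{\alpha'}L'$. Its identity component $\phi:kD\to kD'$ is $\bar G$-equivariant, and it carries the class of the first crossed product to that of the second. Since $(kD)^\times=k^\times\times(1+J(kD))$, this means that $\alpha=\alpha'$ and
\[\phi_*(\xi)=\xi'\quad\text{in }H^2(\bar G,1+J(kD')).\]
By Proposition \ref{p:retract}, the $\bar G$-homomorphism $f=r\phi|_D:D\to D'$ satisfies $f_*(\xi)=\xi'$ in $H^2(\bar G,D')$. Likewise there is $f':D'\to D$ with $f'_*(\xi')=\xi$.

Apply Fitting's lemma again, and write $D=Y\oplus R$ and $D'=Y'\oplus R'$, where $f:Y\to Y'$ is an isomorphism and the composites are nilpotent on $R$ and $R'$. The class $\xi$ is fixed by $f'f$, so it lies in $H^2(\bar G,Y)$. By Proposition \ref{p:deskins} and the Krull--Schmidt theorem, $R\simeq R'$. The sum of $f|_Y$ and any isomorphism $R\to R'$ is an isomorphism $D\to D'$ of $\bar G$-modules which carries $\xi$ to $\xi'$. Hence $L\simeq L'$ over $\bar G$.
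\end{proof}

\end{document}
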